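# A short reduction from undirected dual-fault to single-source replacement paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nogler and Vassilevska Williams gave a weight-preserving reduction from dual-fault replacement paths (2-FRP) to single-source replacement paths (SSRP) in undirected graphs. We give a short proof of this reduction with slightly better bounds. One recursion handles all pairs of failed edges, calls SSRP only on subgraphs of the input, and takes $O(n^2)$ additional time. The proof also bypasses a gap in the original running-time analysis. We show that the intermediate claim affected by that gap would imply a near-quadratic algorithm for the min-plus matrix product.

## 1. Introduction

Let $G$ be a simple undirected graph with $n$ vertices, $m$ edges and positive weights from a set $W$. Write $d_\Gamma$ for distance in a graph $\Gamma$, and abbreviate
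$$d=d_G,\qquad d_e=d_{G-e},\qquad d_{ef}=d_{G-e-f}.$$

- **SSRP.** Given $s$, compute $d_e(s,v)$ for all edges $e$ and vertices $v$.
- **2-FRP.** Given $s$ and $t$, compute $d_{ef}(s,t)$ for all pairs of edges $e,f$.

Both outputs can be represented in $O(n^2)$ space. In 2-FRP we may assume that $e$ lies on a fixed shortest $s$–$t$ path $P$.

### Previous results

Vassilevska Williams, Woldeghebriel and Xu [VWX22] solved 2-FRP in $\tilde O(n^3)$ time, even in directed graphs. Harada and Terao [HT26b] improved this to $O(n^3)$. Other known bounds for directed graphs are $\tilde O(Mn^{2.8716})$ for integer weights bounded by $M$ [CZ24], and combinatorial $\tilde O(n^{11/4})$ for unweighted graphs [HT26a].

The best bounds for undirected graphs come from the reduction of Nogler and Vassilevska Williams [NV26]. We know of no other proof of it. Let $\mathsf T(n,m)$ bound the time for SSRP on undirected graphs with at most $n$ vertices, at most $m$ edges and weights in $W$. They assume that for a constant $\rho\le1$,
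$$\mathsf T(n_1,m_1)+\mathsf T(n_2,m_2)\le\rho\,\mathsf T(n,m) \tag{R}$$
whenever $n_1+n_2\le n+1$, $m_1+m_2\le m$ and $n_1,n_2\le 2n/3$. Their reduction is stated in two parts.

- **(NV1)** The pairs with $e,f\in P$ take time $O(\mathsf T(n,m)+n^2)$ if $\rho<1$, and $O(\mathsf T(n,m)\log^2n+n^2)$ if $\rho=1$.
- **(NV2)** The pairs with $e\in P$ and $f\notin P$ take time $O(n^2\log^2n)$ after SSRP has been solved from $s$ and from $t$ in $G$ itself.

The resulting bound for 2-FRP is $O(\mathsf T+n^2\log^2 n)$ if $\rho<1$, and $O((\mathsf T+n^2)\log^2n)$ if $\rho=1$.

### What is new

**Theorem 1.** *Undirected 2-FRP with positive weights reduces deterministically, in $O(n^2)$ additional time, to SSRP on subgraphs of the input graph. For weights in $W$, the values $d_{ef}(s,t)$ for all pairs $e,f$ can be computed in time*

1. *$O(\mathsf T(n,m)+n^2)$, if (R) holds with $\rho<1$;*
2. *$O(\mathsf T(n,m)\log n+n^2)$, with no assumption on $\mathsf T$.*

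This contains (NV1), improves both overall bounds of [NV26], and gives all of its algorithmic corollaries.

The main point is the proof, which occupies Sections 2 and 3 and uses no outside result except Dijkstra's algorithm. The proof in [NV26] uses four recursive procedures, a separate theorem on SSRP with "short-cut" edges, range-minimum data structures and consistent tie-breaking. Ours uses one recursion, one exchange lemma, and suffix and subtree minima.

**What we do not prove.** For $f\notin P$ we also call SSRP on subgraphs of $G$, so we do not obtain the "same graph" statement (NV2). Its proof in [NV26] has a gap. Section 5 locates the gap and shows that (NV2) would give an $O(N^2\log^2N)$ algorithm for the min-plus product of $N\times N$ matrices. Theorem 1 establishes the reduction without (NV2).

**Credit.** From [NV26] we take the balanced split of $P$, the graph $L$ below, and the three-term formula for two failures of $P$ on opposite sides of the split. The disjointness of opposite subtrees, and the cutting of a path at its last vertex unaffected by the failures, go back to Malik, Mittal and Gupta [MMG89] and are also used in [NV26].

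The new idea is to make the recursive call responsible only for paths that stay inside its subtree. All other paths are handled at the current level. This removes the need for short-cut edges, and one extra term then covers the failures outside $P$.

## 2. Conventions and an exchange lemma

Weights are added and compared at unit cost. Unreachable vertices are at distance $\infty$, and deleting an absent edge does nothing. We may assume that $G$ is connected.

A call $\mathrm{SSRP}(\Gamma,r)$ returns a shortest-path tree from $r$ and a table. The table has a row $d_{\Gamma-g}(r,\cdot)$ for each tree edge $g$, and a row $d_\Gamma(r,\cdot)$ that serves for every other $g$.

An instance of 2-FRP is a pair $(G,P)$, where $P=p_0p_1\dots p_k$ is a shortest path from $s=p_0$ to $t=p_k$. For each $e\in P$ we output the default value $d_e(s,t)$ and a list of $O(n)$ entries $(f,d_{ef}(s,t))$. Every unlisted $f$ has the default value. To compute the default along with the other values, we allow $f$ to be a dummy non-edge $\bot$.

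Write $e_i=p_{i-1}p_i$ and $P[a,b]=p_a\dots p_b$. For any other path $Q$, write $|Q|$ for its length and $Q[x,y]$ for its subpath between vertices $x$ and $y$.

Fix shortest-path trees $T_s$ and $T_t$, rooted at $s$ and $t$, that both contain $P$. To obtain them, run Dijkstra's algorithm and reset the parents along $P$. A vertex is *below* an edge in a rooted tree if its path to the root uses that edge. Nothing is below a non-tree edge. Unless stated otherwise, "below" and "tree path" refer to $T_s$.

**Lemma 2.** *If $z$ is below $f$ but not below $e$, then*
$$d_{ef}(z,t)=d_e(z,t)\qquad\text{or}\qquad d_{ef}(s,t)\le d(s,z)+d_e(z,t).$$
*In either case,*
$$d_{ef}(s,t)\le d_{ef}(s,z)+d_e(z,t). \tag{1}$$

*Proof.* Suppose $d_{ef}(z,t)>d_e(z,t)$, and let $Q$ be a shortest $z$–$t$ path in $G-e$. Then $Q$ uses $f$. Write $f=uv$, where $u$ is the parent of $v$.

The tree path from $z$ up to $u$ is a shortest path, avoids $e$, and passes through $v$. Hence $d_e(z,v)<d_e(z,u)$. So $Q$ crosses $f$ from $v$ to $u$, and $Q[u,t]$ avoids both $e$ and $f$. The tree path from $s$ to $u$ also avoids both, and has length at most $d(s,z)$. Concatenating these two paths gives the second alternative.

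The first alternative implies (1) by the triangle inequality. The second implies it because $d\le d_{ef}$. ∎

## 3. Proof of Theorem 1

### 3.1 The split

If $k=0$ there is nothing to do. Otherwise let $U_i$ and $U'_i$ be the vertex sets of the subtrees rooted at $p_i$ in $T_s$ and $T_t$, respectively. Put $U_{k+1}=U'_{-1}=\varnothing$.

For $1\le i\le k$, a vertex of $U_i$ is strictly closer to $p_i$ than to $p_{i-1}$, and the reverse holds for a vertex of $U'_{i-1}$. So $U_i\cap U'_{i-1}=\varnothing$.

Let $c$ be the largest index with $|U_c|>n/2$. It exists because $|U_0|=n$. Put
$$U=U_{c+1},\qquad U'=U'_{c-1}.$$
Since $U\subseteq U_c$ and $U'\cap U_c=\varnothing$, these sets are disjoint. By the choice of $c$, each has at most $n/2$ vertices. Recursively solve the two ordinary 2-FRP instances
$$\bigl(G[U],\,P[c+1,k]\bigr)\qquad\text{and}\qquad\bigl(G[U'],\,P[0,c-1]\bigr),$$
omitting an empty one.

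With the vertex $p_c$ fixed, the setting is symmetric under exchanging $s$ and $t$. We call this exchange *mirroring*. Call $(e,f)$ a *right pair* if $e=e_j$ with $j>c$, and $f$ is not one of $e_j,\dots,e_k$. Every pair of distinct failures with an edge on $P$, suitably ordered, is a right pair or the mirror image of one. So it suffices to treat right pairs.

### 3.2 The formula

Define two spanning subgraphs of $G$:

- $L$ is $G$ without the edges of $P[c,k]$;
- $H$ consists of $P$ and all edges with at least one endpoint in $U$.

Let $(e,f)$ be a right pair with $e=e_j$. Let $e_h$ be the first failed edge of $P[c,k]$. That is, $h=i$ if $f=e_i$ with $c<i<j$, and $h=j$ otherwise. Define
$$
\begin{aligned}
A&=\min_{h\le b\le k}\ \bigl[d_{L-f}(s,p_b)+d_e(p_b,t)\bigr],\\
B&=d(s,p_{c+1})+d_{G[U]-e-f}(p_{c+1},t) &&\text{if } e,f\notin P[0,c+1],\\
C&=\min_{z\text{ below }f}\ \bigl[d_{H-e}(s,z)+d_e(z,t)\bigr] &&\text{if } f\in T_s\text{ and }f\notin H,\\
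D&=d_f(s,p_c)+d_e(p_c,t) &&\text{if } f\in P[0,c].
\end{aligned}
$$
A quantity whose condition fails is $\infty$. If $f\in P[0,c]$, then $(f,e)$ is a right pair of the mirrored instance. Let $A'$ be the value of $A$ for that pair.

**Proposition 3.** *For every right pair $(e,f)$,*
$$
d_{ef}(s,t)=\begin{cases}\min\{A,B,C\}&\text{if } f\notin P[0,c],\\ \min\{A,A',D\}&\text{if } f\in P[0,c].\end{cases}
$$

*Proof.* **No candidate is smaller than $d_{ef}(s,t)$.**

*Candidate $A$.* Since $e\notin L$, we have $d_{L-f}(s,p_b)\ge d_{ef}(s,p_b)$. If $b\ge j$, then $P[b,k]$ survives both failures. So $d_e(p_b,t)=d_{ef}(p_b,t)$, and the triangle inequality applies. If $h\le b<j$, then $p_b$ is below $f=e_h$ but not below $e$, and (1) applies. The same argument covers $A'$.

*Candidate $B$.* If finite, it is the length of an $s$–$t$ walk avoiding $e$ and $f$.

*Candidate $C$.* Since $f\notin H$, we have $d_{H-e}(s,z)\ge d_{ef}(s,z)$. Every vertex below $e$ lies in $U$, so its tree path lies in $H$ and avoids $f$. Thus no $z$ below $f$ is below $e$, and (1) applies.

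*Candidate $D$.* The vertex $p_c$ is below $f$ but not $e$ in $T_s$, and below $e$ but not $f$ in $T_t$. Apply Lemma 2 and its mirror image with $z=p_c$. If either gives its second alternative, then $d_{ef}(s,t)\le D$. Otherwise
$$D=d_{ef}(s,p_c)+d_{ef}(p_c,t)\ge d_{ef}(s,t).$$

**Some candidate is at most $d_{ef}(s,t)$.** We may assume this distance is finite. Let $Q$ be a shortest $s$–$t$ path in $G-e-f$.

*Suppose first that $f\notin P[0,c]$.* Call a vertex *safe* if it is below neither $e$ nor $f$. Then $s$ is safe, and $p_b$ is safe exactly when $b<h$. Let $x$ be the last safe vertex of $Q$. Replacing $Q[s,x]$ by the tree path to $x$ keeps $Q$ a shortest path in $G-e-f$, so assume that $Q[s,x]$ is this tree path. There are three cases.

1. **$x\notin U$.** Then $Q[s,x]$ avoids $U$. Let $p_b$ be the first vertex of $Q$ on $P[c+1,k]$. It lies in $U$, so it comes after $x$ and is unsafe. Hence $b\ge h$. By the choice of $p_b$, the only edge of $P[c,k]$ that $Q[s,p_b]$ could use is $e_{c+1}$, as its last edge. That would force $b=h=c+1$, making $e_{c+1}$ a failed edge. So $Q[s,p_b]$ lies in $L-f$, and $|Q|\ge A$.

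2. **$x\in U$, and $Q$ stays in $U$ after $x$.** Then $Q$ is $P[0,c+1]$ followed by a path in $G[U]-e-f$. So $|Q|\ge B$.

3. **$x\in U$, and $Q$ leaves $U$ after $x$.** Let $z$ be the first vertex after $x$ outside $U$. Then $Q[s,z]$ lies in $H-e$. The vertex $z$ is unsafe, and it is not below $e$ because $z\notin U$. So $f\in T_s$ and $z$ is below $f$. The tree path to $z$ avoids $U$, so $f$ has no endpoint in $U$. As also $f\notin P[0,c]$, we get $f\notin H$. Therefore $|Q|\ge C$.

*Suppose now that $f=e_i$ with $i\le c$.* If $Q$ has no vertex on $P[c,j-1]$, let $p_b$ be its first vertex on $P[j,k]$. Then $Q[s,p_b]$ lies in $L-f$, so $|Q|\ge A$. By symmetry, if $Q$ has no vertex on $P[i,c]$, then $|Q|\ge A'$.

Otherwise $Q$ visits some $p_a$ and $p_b$ with $i\le a\le c\le b<j$, in either order. The shortest path $P[a,b]$ survives both failures. Substituting it for the part of $Q$ between $p_a$ and $p_b$ gives a shortest $s$–$t$ path in $G-e-f$ through $p_c$. So $|Q|\ge D$. ∎

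### 3.3 Running time

**One instance.** Computing the trees, the split and the subgraphs takes $O(n^2)$ time. We make six calls:
$$\mathrm{SSRP}(G,s),\qquad \mathrm{SSRP}(L,s),\qquad \mathrm{SSRP}(H,s),$$
and their mirror images. The candidates for all right pairs then take $O(n^2)$ time in total.

- **$A$, for $f\notin P[c,k]$.** Here $b\ge j$, so the summand equals $d_{L-f}(s,p_b)+d(p_b,t)$, which does not depend on $e$. Compute suffix minima over $b$ once for each row of the table of $L$.
- **$A$, for $f\in P[c,k]$.** Here $L-f=L$, so the summand does not depend on $f$. Compute suffix minima once for each $e$.
- **$C$.** The summand does not depend on $f$. For each $e$, one bottom-up pass over $T_s$ gives its minimum on every subtree.
- **$B$ and $D$.** Read these from the recursive output and from the tables.

Fix $e=e_j$ with $j>c$. Suppose $f$ lies in neither $T_s$ (which contains $P$), nor the tree returned for $L$, nor the recursive list of $e$, if there is one. Then $A$, $B$ and $C$ have the same values as for $f=\bot$, so $f$ need not be listed.

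The list of $e$ is therefore at most $2n$ entries longer than its recursive list. By induction it has at most $2n+4(n/2)=4n$ entries. It can be assembled in $O(n)$ time using a scratch array indexed by edges. Thus one instance costs six SSRP calls and $O(n^2)$ time, apart from its recursive calls.

**The whole recursion.** The instances at depth $\ell$ are vertex-disjoint subgraphs of $G$, each with at most $n/2^\ell$ vertices. So at most $\log_2n$ depths do any work. The total time outside the SSRP calls is
$$O\Bigl(\sum_{\ell\ge0}n\cdot n/2^\ell\Bigr)=O(n^2).$$

If (R) holds, then by induction the calls at depth $\ell$ cost at most $6\rho^\ell\,\mathsf T(n,m)$ in total. (When applying (R), count an omitted subproblem as a one-vertex graph.) For $\rho<1$ these costs sum to $O(\mathsf T(n,m))$, which proves part 1.

For part 2, note that the input of an SSRP call never depends on the output of another, so all inputs can be generated first. Fix a depth and one of the six kinds of call. Glue the corresponding vertex-disjoint graphs together by identifying their sources. The result has at most $n$ vertices, at most $m$ edges and weights in $W$.

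A simple path from the common source stays within one piece. So one SSRP call on the glued graph answers all these calls. At most $6\log_2n$ calls therefore suffice, which proves part 2. ∎

## 4. Consequences

The following bounds are known for SSRP, allowing randomization. By part 2 of Theorem 1, each also holds for undirected 2-FRP.

| Weights | Time | Source of the SSRP bound |
|---|---|---|
| $\{1,\dots,M\}$ | $\tilde O(Mn^\omega)$ | [GV19] |
| $\{1,\dots,\mathrm{poly}(n)\}$ | $n^3/2^{\Omega(\sqrt{\log n})}$ | reduction to all-pairs shortest paths [GV19], with [Wil18] |
| unweighted, or rationals in $[1,2]$ | $\tilde O(m\sqrt n+n^2)$, combinatorial | [CC19], [CM20] |

Here $\omega$ is the matrix multiplication exponent. These are the three bounds stated in [NV26]. Using the recent algorithm of [AV26] in place of [Wil18] makes the second truly subcubic. For a randomized SSRP algorithm, pad each of the $O(\log n)$ instances to $n$ vertices and take a union bound.

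Some of the cited algorithms are stated for directed graphs. To apply them, replace each edge by two opposite arcs. For a tree edge $uv$ with parent $u$, deleting the arc $(u,v)$ has the same effect on distances from $s$ as deleting both arcs. Indeed, the tree path to $u$ survives and $d(s,u)<d(s,v)$, so no shortest path from $s$ uses $(v,u)$.

## 5. On the "same graph" statement (NV2)

This section is not needed for Theorem 1. It refers to the May 2026 arXiv version of [NV26].

The proof of (NV2) rests on the centroid-decomposition proposition in Section 5.2 of that paper. At every node of the decomposition, the algorithm builds one range-minimum structure over all $n$ vertices for each edge of a set $F'$. The stated cost of this step is $O(|F'|\,n)$. The analysis, however, charges only $O(n_{\mathbf T}(n+|F'|))$ to a node with $n_{\mathbf T}$ vertices. With $|F'|=\Theta(n)$ and $\Theta(n)$ nodes, the step as described takes $\Theta(n^3)$ time in total.

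The next proposition shows what any repair that kept the statement would imply.

**Proposition 4.** *If (NV2) holds, then the min-plus product $\min_\ell(X_{i\ell}+Y_{\ell j})$ of two $N\times N$ matrices can be computed in $O(N^2\log^2N)$ time.*

Even after [AV26], the best bounds we know for this problem have exponent above $2.99$.

*Proof.* We use a graded-weight gadget in the style of the hardness reductions in [VW18] and [NV26]. Shift and scale all entries into $[0,\frac12)$.

Let $K$ be the tree with unit weights that consists of two paths $s=p_0,\dots,p_N=t$ and $s=q_0,\dots,q_N$, together with leaves $r_1,\dots,r_N$ attached to $q_N$. It has $3N$ edges. Form $G$ by adding, for all $i,j,\ell\in\{1,\dots,N\}$, two kinds of *heavy* edges:
$$w(q_{i-1}r_\ell)=20N-2i+X_{i\ell},\qquad w(r_\ell p_j)=23N+2j+Y_{\ell j}.$$
All heavy weights lie in $[18N,26N)$. So $K$ is the shortest-path tree from every vertex, and $P=p_0\dots p_N$.

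**Two failures give the product.** Let $e=p_{j-1}p_j\in P$ and $f=q_{i-1}q_i\notin P$. We claim that
$$d_{ef}(s,t)=44N+j-i-1+\min_\ell\,(X_{i\ell}+Y_{\ell j}). \tag{2}$$
The right side is attained by a path through $q_{i-1},r_\ell,p_j$, and it is less than $45N$. So a shortest path has at most two heavy edges, and at most one of the second kind.

The forest $K-e-f$ has three components: one containing $s$, one containing all the $r_\ell$, and one containing $t$. Every heavy edge touches the middle component, and only edges of the second kind touch the last. Hence a shortest path uses exactly two heavy edges: first $q_{i'-1}r_\ell$ with $i'\le i$, then $r_{\ell'}p_{j'}$ with $j'\ge j$. Its length is
$$44N+j'-i'-1+X_{i'\ell}+Y_{\ell'j'},$$
plus $2$ if $\ell\ne\ell'$. Since any two entries sum to less than $1$, the optimum has $i'=i$, $j'=j$ and $\ell'=\ell$. This proves (2).

**SSRP in $G$ is easy.** Root $K$ at $o\in\{s,t\}$. Deleting an edge $g\in K$ splits $K$ into a part $K_1$ containing $o$ and a subtree $K_2$. Distances from $o$ to $K_1$ do not change.

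Every edge of $K$ lies on the path in $K$ between the ends of some heavy edge $r_\ell p_N$. So a heavy edge joins $K_1$ to $K_2$, and all distances from $o$ in $G-g$ are less than $29N$. Two heavy edges weigh at least $36N$. Thus a shortest path to a vertex of $K_2$ uses exactly one heavy edge, which goes from $K_1$ to $K_2$.

For each $v\in K_2$ it therefore suffices to keep one heavy edge $uv$ with $u\in K_1$ that minimizes $d(o,u)+w(uv)$. The set $K_2$ is an interval in the preorder of $K$. So this edge is found in constant time from prefix and suffix minima over $u$, which take $O(N^2)$ time to precompute for all $v$. Dijkstra's algorithm on $K-g$ and the $O(N)$ kept edges then gives the row of $g$ in $O(N\log N)$ time.

Both SSRP tables are thus computed in $O(N^2\log N)$ time. By (NV2) and (2), the product follows in $O(N^2\log^2N)$ further time. ∎

On this graph our algorithm has $c=0$, and the product is computed by the call $\mathrm{SSRP}(L,s)$ on the proper subgraph $L=G-E(P)$.

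## References

- [AV26] J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
- [CC19] S. Chechik and S. Cohen. Near optimal algorithms for the single source replacement paths problem. SODA 2019, 2090–2109.
- [CM20] S. Chechik and O. Magen. Near optimal algorithm for the directed single source replacement paths problem. ICALP 2020, article 81.
- [CZ24] S. Chechik and T. Zhang. Faster algorithms for dual-failure replacement paths. ICALP 2024, article 41.
- [GV19] F. Grandoni and V. Vassilevska Williams. Faster replacement paths and distance sensitivity oracles. *ACM Transactions on Algorithms* 16(1), article 15, 2019.
- [HT26a] K. Harada ⓡ T. Terao. Simplified and faster algorithms for the directed single/dual-failure replacement paths via modulo-layer hitting sets. arXiv:2610.24817, 2026.
- [HT26b] K. Harada ⓡ T. Terao. A simple optimal algorithm for directed multi-failure replacement paths. arXiv:2611.29061, 2026.
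- [MMG89] K. Malik, A. K. Mittal and S. K. Gupta. The $k$ most vital arcs in the shortest path problem. *Operations Research Letters* 8(4):223–227, 1989.
- [NV26] J. Nogler and V. Vassilevska Williams. Undirected replacement paths: dual fault reduces to single source. ICALP 2026, article 144; arXiv:2605.02114.
- [VW18] V. Vassilevska Williams and R. R. Williams. Subcubic equivalences between path, matrix, and triangle problems. *Journal of the ACM* 65(5), article 27, 2018.
- [VWX22] V. Vassilevska Williams, E. Woldeghebriel and Y. Xu. Algorithms and lower bounds for replacement paths under multiple edge failure. FOCS 2022, 907–918.
- [Wil18] R. R. Williams. Faster all-pairs shortest paths via circuit complexity. *SIAM Journal on Computing* 47(5):1965–1985, 2018.
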